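\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Eth}{E_\text{th}}

\begin{document}

\title{Euclidean representation of the $\gamma Z$-box correction\\ to parity-violating electron scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extraction of the proton weak charge from electron scattering requires the $\gamma Z$-box diagram at non-zero beam energy. Its lattice QCD calculation has so far needed the Compton tensor at real energy transfer, which brings growing exponentials and power-law finite-volume effects. In this article, I write the inelastic vector box as one Euclidean integral with a closed-form kernel, whose expansion gives moments free of both problems. Two moments fix this contribution at the P2 energy to within $5.4\times10^{-5}$, provided that the absorption cross sections stay below $0.7$~mb, and a resummed series converges at every energy. I also re-evaluate the Born term. This lowers the dispersive value of the vector box at $155$~MeV from $2.94(18)\times10^{-3}$ to $2.66(19)\times10^{-3}$ and removes a quarter of its discrepancy with lattice QCD.
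\end{abstract}

\noindent\textbf{Keywords:} radiative corrections; box diagrams; generalized Compton tensor; proton weak charge; dispersion relation; lattice QCD; Nachtmann moments

\section*{Key points}
\begin{itemize}
\item Once the Born term is separated, the energy dependence of the $\gamma Z$-box follows from the Euclidean four-point function without any residue term.
\item The Taylor coefficients in the beam energy are spacetime moments of that function. The leading one has a bounded weight.
\item These moments remain useful above the pion threshold, where their truncation error can be bounded.
\item With measured form factors, the Born term of the vector box at $155$~MeV is $1.59(5)\times10^{-3}$. The current comparison with lattice QCD implies $1.87\times10^{-3}$.
\end{itemize}

\section{Introduction}

The weak charge of the proton is small in the Standard Model, and this makes it a sensitive probe of new interactions between electrons and quarks. It was measured in parity-violating elastic scattering by the $Q_\text{weak}$ experiment~\cite{Qweak}. The P2 experiment, with a beam energy $E=155$~MeV, aims at an absolute uncertainty of $1.3\times10^{-3}$~\cite{P2}. The short-distance corrections are now known at two loops~\cite{CH}, so the theory is limited by hadronic effects. Prominent among them is the $\gamma Z$-box diagram, whose vector part $\Box^V$ depends strongly on $E$~\cite{GH}.

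Two non-perturbative methods are available, and both are reviewed in Ref.~\cite{Seng}. The dispersive method~\cite{GH,Sib,RC,GHR,GSZ,Hall} needs interference structure functions that are largely unmeasured and have to be modeled. The lattice method of Ref.~\cite{Zhang} rotates the loop energy to the imaginary axis and picks up a pole of the electron propagator. The residue of this pole involves a Laplace transform of the four-point function, which diverges when intermediate states can go on shell. The $N\pi$ states then have to be reconstructed explicitly, and they cause power-law finite-volume effects. At $155$~MeV, Ref.~\cite{Zhang} quotes
\begin{equation}
\Box^V=1.84(31)\times10^{-3}\ \ \text{(lattice)}\ ,\qquad \Box^V=2.94(18)\times10^{-3}\ \ \text{(dispersive)}\ ,\label{eq:status}
\end{equation}
and Ref.~\cite{Seng} lists the difference as an open problem.

In this article we improve on both sides. For the lattice method, we eliminate the residue term and the power-law volume dependence. The price is a truncation error that is bounded by half of the present finite-volume uncertainty. For the dispersive method, we revise the second number in Eq.~\eqref{eq:status}. No lattice data are analyzed here, and all new numbers follow by hand from the formulas and the table below.

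\section{Basic notations and targets of study}

As in Refs.~\cite{Seng,Zhang}, we consider the forward scattering of a massless electron with momentum $\ell=E(1,\hat{\vec s})$ from a proton of mass $M$ at rest. The spin-averaged, connected Compton tensor is\footnote{Our $J_Z^\mu$ is twice that of Refs.~\cite{Seng,Zhang}, so its proton charge is $Q_W=1-4s_w^2$. The structure functions are then normalized as in Refs.~\cite{GSZ,Hall,Erler}.}
\begin{align}
T^{\mu\nu}(q)&=\int d^4x\,e^{iq\cdot x}\langle p|T\{J_\text{em}^\mu(x)J_Z^\nu(0)\}|p\rangle\nonumber\\
&=\left(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\right)T_1+\frac{\hat p^\mu\hat p^\nu}{p\cdot q}T_2-i\varepsilon^{\mu\nu\alpha\beta}\frac{q_\alpha p_\beta}{2p\cdot q}T_3\ ,
\end{align}
where $\hat p=p-q\,(p\cdot q)/q^2$, $\nu=q^0$, $Q^2=-q^2$ and $\text{Disc}\,T_i=4\pi F_i$. Until Sec.~\ref{sec:axial} we keep only $T_{1,2}$, which come from the vector part of $J_Z$. Their loop integral converges for $M_Z\to\infty$. After current conservation is used in the lepton trace, it reads~\cite{Zhang}
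\begin{equation}
\Box^V(E)=\frac{4\pi\alpha}{ME}\int\frac{d^4q}{(2\pi)^4}\frac{(2\ell_\mu\ell_\nu+g_{\mu\nu}\,\ell\cdot q)\,T^{\mu\nu}(q)}{(q^2+i0)(q^2-2\ell\cdot q+i0)}\ .\label{eq:loop}
\end{equation}
The real part is understood unless we say otherwise.

The known dispersive form of Eq.~\eqref{eq:loop}~\cite{Seng} is simplest in the variables
\begin{equation}
\omega=\frac{|\vec q|+\nu}{2}\ ,\qquad \rho=\frac{|\vec q|-\nu}{|\vec q|+\nu}\in[0,1]\ ,\qquad y=\frac{E}{\omega}\ ,
\end{equation}
for which $\nu=\omega(1-\rho)$ and $Q^2=4\rho\omega^2$. It is
\begin{equation}
\Box^V(E)=\frac{\alpha}{\pi ME}\int dQ^2d\nu\left\{\frac{F_1}{\omega}\,a(y)+\frac{M\omega F_2}{\nu Q^2}\,\big[b(y)+\rho\,c(y)\big]\right\}\ .\label{eq:DR}
\end{equation}
With $L=\ln|(1+y)/(1-y)|$ and $\Lambda=\ln|1-y^2|$, the three functions and their series for $y<1$ are
\begin{equation}
\begin{gathered}
a=\frac{L}{2y}-1=\sum_{n\ge1}\frac{y^{2n}}{2n+1}\ ,\qquad b=yL+\Lambda=\sum_{n\ge1}\frac{y^{2n}}{n(2n-1)}\ ,\\
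c=2-\frac{L}{y}-\Lambda=\sum_{n\ge1}\frac{y^{2n}}{n(2n+1)}\ .
\end{gathered}\label{eq:abc}
\end{equation}
The complex amplitude follows from $L\to L+i\pi$, $\Lambda\to\Lambda-i\pi$ for $y>1$. Its imaginary part agrees with Eq.~(7) of Ref.~\cite{Hall}.

We write $T=T_B+\hat T$, where $T_B$ is the sum of the direct and crossed nucleon diagrams with Dirac and Pauli form factors. Two standard properties will be used:
\begin{enumerate}
\item \textbf{Dispersion relations:} $T$ and $T_B$ are separately conserved and crossing symmetric. They obey fixed-$Q^2$ dispersion relations, with one subtraction for $T_1$ and none for $T_{2,3}$. The subtraction function does not enter Eq.~\eqref{eq:DR}. Hence $\Box^V=\Box^V_B+\hat\Box^V$, where $\hat\Box^V$ is both Eq.~\eqref{eq:loop} with $\hat T$ and Eq.~\eqref{eq:DR} with the inelastic $F_i$.
\item \textbf{Mass gap:} $\hat T$ has no nucleon pole, so at fixed $\vec q$ its singularities have $|\nu|\ge m_\pi$. Its Euclidean Fourier transform decays exponentially in all directions, and at a rate of at least $m_\pi$ in time.
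\end{enumerate}

\section{Vector box: Inelastic contribution}

The $\gamma W$-box at zero lepton energy is an integral over one Nachtmann moment~\cite{Nachtmann}, and this is what makes it a Euclidean quantity~\cite{SM,Feng}. For the $\gamma Z$-box, Ref.~\cite{BMT} expanded the large-$Q^2$ region in ordinary moments. Ref.~\cite{Hall} noted that Nachtmann moments could be used there, but regarded the expansion as limited to deep inelastic kinematics. We will see that it applies to the whole inelastic contribution.

\subsection{Dispersive analysis}

Let $\kappa=\nu-Q^2/(2M)$ be the equivalent photon energy. Every inelastic state has
\begin{equation}
\omega\ge\nu\ge\kappa\ge\Eth=m_\pi+\frac{m_\pi^2}{2M}\ .
\end{equation}
For $E<\Eth$ we may therefore insert the series \eqref{eq:abc} into Eq.~\eqref{eq:DR}, which gives $\hat\Box^V=\sum_{n\ge1}S_nE^{2n-1}$ with
\begin{equation}
S_n=\frac{\alpha}{\pi M}\int_\text{inel}\frac{dQ^2d\nu}{\omega^{2n+1}}\left\{\frac{F_1}{2n+1}+\frac{M\omega^2F_2}{n\,\nu Q^2}\left[\frac{1}{2n-1}+\frac{\rho}{2n+1}\right]\right\}\ .\label{eq:Sdisp}
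\end{equation}
These are moments in the Nachtmann variable $\xi=Q^2/(2M\omega)$. The P2 energy lies above $\Eth$, outside the circle of convergence. What we need is thus a bound on the remainder
\begin{equation}
R_N(E)=\hat\Box^V(E)-\sum_{n=1}^NS_nE^{2n-1}\ .
\end{equation}

To obtain it, define the interference cross sections $\sigma_T$ and $\sigma=\sigma_T+\sigma_L$ by
\begin{equation}
F_1=\frac{M\kappa\,\sigma_T}{4\pi^2\alpha}\ ,\qquad F_2=\frac{\nu Q^2}{\vec q^{\,2}}\frac{\kappa\,\sigma}{4\pi^2\alpha}\ .
\end{equation}
We have $dQ^2d\nu=4\omega^2(1+\rho)\,d\omega\,d\rho$, and $\rho=g\,(1-\kappa/\omega)$ with $g=(1+2\omega/M)^{-1}$. Equation~\eqref{eq:DR} becomes
\begin{equation}
\hat\Box^V(E)=\frac{1}{\pi^3E}\int_{\Eth}^\infty d\omega\,g\int_{\Eth}^\omega d\kappa\,\kappa\left[\sigma_T(1+\rho)\,a+\sigma\,\frac{b+\rho c}{1+\rho}\right]\ .\label{eq:sigmarep}
\end{equation}
The only empirical input to the bound is
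\begin{equation}
|\sigma_T|\ ,\ |\sigma|\ \le\ \bar\sigma=0.7\ \text{mb}\ .\label{eq:sigmabar}
\end{equation}
This choice needs no model of the isospin rotation. If the strange current is neglected, $J_Z=Q_WJ_\text{em}-\tilde J_\text{em}$, where the tilde interchanges $u$ and $d$. Charge symmetry and the Cauchy--Schwarz inequality then give $|\sigma|\le Q_W\sigma^p+\sqrt{\sigma^p\sigma^n}$, and likewise for $\sigma_T$. Here $\sigma^{p,n}$ are the electromagnetic cross sections of the nucleons, whose measured values reach at most about $0.6$~mb, on the $\Delta$ peak~\cite{CB}. The bounds below are proportional to $\bar\sigma$.

Let $a_N,b_N,c_N$ be the functions \eqref{eq:abc} with their first $N$ Taylor terms removed. Put $y_0=E/\Eth$ and $g_0=g(\Eth)$, so that $g\le g_0$. With the weight $\kappa\,d\kappa$, the mean of $1-\kappa/\omega$ over $[\Eth,\omega]$ is at most its mean over $[0,\omega]$, which is $1/3$. Doing the $\kappa$-integral and changing $\omega$ to $y$, we find
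\begin{equation}
|R_N|\le\frac{\bar\sigma E^2g_0}{2\pi^3}\int_0^{y_0}\frac{dy}{y^4}\left(1-\frac{y^2}{y_0^2}\right)\left[\left(1+\frac{g_0}{3}\right)|a_N|+\max(|b_N|,|c_N|)\right]\ .\label{eq:RN}
\end{equation}
This is finite also for $y_0>1$, because the singularity of $a$ at $y=1$ is only logarithmic.

We now set $E=155$~MeV and use the lowest physical threshold, $\Eth=144.7$~MeV. Since Eq.~\eqref{eq:RN} increases with $y_0$ and $g_0$, we may round up to $y_0=1.072$ and $g_0=0.765$. The prefactor is then below $5.33\times10^{-4}$. The integral has two regions:
\begin{enumerate}
\item For $y<1$, a comparison of coefficients in Eq.~\eqref{eq:abc} gives $0\le c_N\le b_N\le\beta_Na_N$, where $\beta_N=(2N+3)/[(N+1)(2N+1)]$. The series of $a_N$ integrates to telescoping sums, so this region contributes at most
\begin{equation}
(1.255+\beta_N)\left[\frac{N}{4N^2-1}-\frac{1}{2(2N+1)y_0^2}\right]\ .
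\end{equation}
This is below $0.394$ for $N=1$ and below $0.080$ for $N=2$.
\item For $1<y\le y_0$ and $N\le2$, we have $1+y^2/3+y^4/5<1.65<L/2$, so $|a_N|\le L/2$. The functions $b$ and $c$ increase here, since $b'=L$ and $c'=2a/y$ are positive. They lie in $(1.38,1.70)$ and $(0.61,0.77)$, which gives $|b_N|,|c_N|<0.70$. Using $y^{-4}(1-y^2/y_0^2)\le2(y_0-y)$ and $L\le\ln[(1+y_0)/(y-1)]$, this region contributes at most
\begin{equation}
(y_0-1)^2\left[\frac{1.255}{2}\left(\ln\frac{y_0+1}{y_0-1}+\frac32\right)+0.70\right]<0.020\ .
\end{equation}
\end{enumerate}
Adding the two regions, we arrive at our first main result. At $E=155$~MeV,
\begin{equation}
\hat\Box^V=S_1E+S_2E^3+R_2\ ,\qquad |R_2|<5.4\times10^{-5}\ .\label{eq:main1}
\end{equation}
If $S_1$ alone is kept, the bound is $|R_1|<2.3\times10^{-4}$. The bound on $R_2$ is about $4\%$ of the P2 goal, and half of the finite-volume uncertainty $1.1\times10^{-4}$ of Ref.~\cite{Zhang}.

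\subsection{Convergence at all energies}

The truncation error can be made arbitrarily small, at any energy, by reordering the series. We use the familiar conformal variable, which was applied to the lattice vacuum polarization in Ref.~\cite{GMP}:
\begin{equation}
E^2=\frac{4\Eth^2\,\zeta}{(1+\zeta)^2}\ ,\qquad|\zeta|\le1\ .
\end{equation}
Energies above threshold correspond to $\zeta=e^{i\theta}$, with $E=\Eth/\cos(\theta/2)$. In this subsection $\hat\Box^V$ is the complex amplitude. By the forward dispersion relation, the function $\mathcal F=(\hat\Box^V-S_1E)/E^3$ satisfies
\begin{equation}
\mathcal F=\frac1\pi\int_{\Eth^2}^\infty\frac{dE'^2\,\text{Im}\,\mathcal F}{E'^2-E^2}
=S_2+\frac2\pi\int_0^\pi d\theta\,\frac{\zeta\sin\theta\ \text{Im}\,\mathcal F}{1-2\zeta\cos\theta+\zeta^2}
=S_2+\sum_{m\ge1}f_m\zeta^m\ ,
\end{equation}
where $f_m=(2/\pi)\int_0^\pi d\theta\,\sin m\theta\ \text{Im}\,\mathcal F$. Re-expanding at $\zeta=0$ shows that $f_m$ is a finite linear combination of $S_3,\dots,S_{m+2}$. For example, $f_1=4\Eth^2S_3$.

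The imaginary part of Eq.~\eqref{eq:sigmarep} is obtained by restricting to $\omega<E$ and replacing $(a,b,c)$ by $\pi\,(1/(2y),\,y-1,\,1-1/y)$. The square bracket is then $\mathcal O(\bar\sigma E/\omega)$ and its $E$-derivative is $\mathcal O(\bar\sigma/\omega)$, while $g\int\kappa\,d\kappa\le M\omega/4$. So $\text{Im}\,\hat\Box^V$ is $\mathcal O(E)$ and has a bounded derivative. Since $dE/d\theta=\mathcal O(E^2)$, the function $\text{Im}\,\mathcal F$ vanishes at $\theta=0,\pi$ and has a bounded $\theta$-derivative. Parseval's identity gives $D^2\equiv\sum_mm^2f_m^2<\infty$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\left|\hat\Box^V-S_1E-E^3\Big(S_2+\sum_{m=1}^Nf_m\zeta^m\Big)\right|\le\frac{DE^3}{\sqrt N}\qquad\text{for all }E>0\ .
\end{equation}
The $S_n$ therefore determine the box however many channels are open. We do not claim that this convergence is fast enough to be practical at the $Q_\text{weak}$ energy.

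\subsection{Lattice QCD formulation}

It remains to obtain the $S_n$ without structure functions. Coordinate-space weights are known for the $\gamma W$-box~\cite{Feng} and for two-photon exchange with a lepton at rest~\cite{Fu}. Here we derive the weight for a moving lepton.

Let $x=(\vec x,t_E)$ be a Euclidean point and $r=|\vec x|$. The Euclidean currents are $J_4=J^0$ and $J_k=-iJ^k$. We define
\begin{equation}
H_{\mu\nu}(x)=\frac{1}{2M}\langle p|T\{J_\mu^\text{em}(x)J_\nu^Z(0)\}|p\rangle\ ,\qquad \hat H=H-H_B\ ,
\end{equation}
where $H_B$ is the corresponding transform of $T_B$. The electron momentum becomes the complex null vector $\ell_\mu=E(-i\hat{\vec s},1)$, and we put $z=\ell_\mu x_\mu=E(t_E-i\hat{\vec s}\cdot\vec x)$. Our second main result is that, for $E<m_\pi$,
\begin{equation}
\hat\Box^V(E)=\frac{\alpha}{\pi E}\int\frac{d^4x}{x^2}\Big[2\,\text{Shi}(z)\,x_\mu\ell_\nu-(\cosh z-1)\,\delta_{\mu\nu}\Big]\hat H_{\mu\nu}(x)\ ,\label{eq:main2}
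\end{equation}
where $\text{Shi}(z)=\int_0^zdu\,\sinh u/u$.

To derive it, we do the momentum integral first and rotate the time contour afterwards. Because $\ell^2=0$, the propagators in Eq.~\eqref{eq:loop} combine without a mass term:
\begin{equation}
\frac{1}{(q^2+i0)(q^2-2\ell\cdot q+i0)}=\int_0^1\frac{du}{(k^2+i0)^2}\ ,\qquad k=q-u\ell\ ,\qquad \ell\cdot q=\ell\cdot k\ .\label{eq:Feyn}
\end{equation}
The Minkowski Fourier transform that we need is
\begin{equation}
\int\frac{d^4k}{(2\pi)^4}\frac{e^{ik\cdot x}}{(k^2+i0)^2}=-\frac{i}{16\pi^2}\ln(-\mu^2x^2+i0)\ ,\label{eq:FT}
\end{equation}
and the factor $\ell\cdot k$ acts on it as $-i\ell\cdot\partial$. The infrared regulator $\mu$ drops out. Indeed, $\ln\mu$ multiplies $\int_0^1du\,\ell_\mu\ell_\nu\hat T^{\mu\nu}(u\ell)$, which vanishes by current conservation.

We now rotate $x^0\to-it_E$. The factor $e^{iu\ell\cdot x}$ becomes $e^{uz}$ and grows at most as $e^{E|t_E|}$, so the mass gap allows the rotation for $E<m_\pi$. No pole is crossed, and we get
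\begin{equation}
\hat\Box^V=-\frac{\alpha}{\pi E}\int d^4x\,\frac{e^z-1}{z}\left[\ell_\mu\ell_\nu\ln(\mu^2x^2)+\delta_{\mu\nu}\frac{z}{x^2}\right]\hat H_{\mu\nu}(x)\ .
\end{equation}
Crossing symmetry makes $\hat H$ even in $x$. We may thus replace $(e^z-1)/z$ by $\sinh z/z$ in the first term, and $e^z-1$ by $\cosh z-1$ in the second. Finally, we write $\ell_\mu\sinh z/z=\partial_\mu\text{Shi}(z)$ and integrate by parts, using $\partial_\mu\hat H_{\mu\nu}=0$. There is no surface term at the origin: the operator product expansion of this connected, symmetric tensor starts at dimension four, so $\hat H=\mathcal O(1/x^2)$ up to logarithms. This establishes Eq.~\eqref{eq:main2}.

The result cannot depend on the beam direction, so we average over $\hat{\vec s}$. This replaces $z^k$ by $E^kY_k$, where
\begin{equation}
Y_k=\frac{\text{Im}\,(t_E+ir)^{k+1}}{(k+1)\,r}\ ,\qquad Y_2=t_E^2-\frac{r^2}{3}\ ,\qquad Y_4=t_E^4-2t_E^2r^2+\frac{r^4}{5}\ .
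\end{equation}
Expanding Eq.~\eqref{eq:main2} in $E$ and using $2n\,z^{2n-1}\ell_\nu=\partial_\nu z^{2n}$, we obtain
\begin{equation}
S_n=\frac{\alpha}{\pi\,(2n)!}\int\frac{d^4x}{x^2}\left[\frac{2}{2n-1}\,x_\mu\partial_\nu Y_{2n}-\delta_{\mu\nu}Y_{2n}\right]\hat H_{\mu\nu}(x)\ .\label{eq:Seucl}
\end{equation}
These numbers do not depend on $E$, so they can be used in Eq.~\eqref{eq:main1} even though Eq.~\eqref{eq:main2} was derived for $E<m_\pi$. The leading one has a bounded weight that depends only on the direction of $x$:
\begin{equation}
S_1=\frac{\alpha}{2\pi}\int\frac{d^4x}{x^2}\left[4t_E\,x_\mu\hat H_{\mu4}-\frac43\,x_\mu x_j\hat H_{\mu j}-\left(t_E^2-\frac{r^2}{3}\right)\hat H_{\mu\mu}\right]\ .\label{eq:S1}
\end{equation}

Let us check the sign and normalization in momentum space. Write the Fourier transform of $\hat H_{\mu\nu}$ as $-(\delta_{\mu\nu}-Q_\mu Q_\nu/Q^2)U_1+\hat n_\mu\hat n_\nu U_2$, where $\hat n_\mu=\delta_{\mu4}-Q_\mu Q_4/Q^2$ and $Q_4=Q\cos\chi$. The term of order $E$ in Eq.~\eqref{eq:loop} is
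\begin{equation}
S_1=\frac{2\alpha}{3\pi}\int\frac{dQ^2}{Q^2}\left\langle(1-4\cos^2\chi)\,U_1+\sin^2\chi\,U_2\right\rangle\ ,\label{eq:S1mom}
\end{equation}
where the brackets denote the four-dimensional angular average. The dispersion relations read $U_2=2\int d\nu\,F_2/(\nu^2+Q_4^2)$ and, up to a subtraction that averages to zero, $U_1=(2/M)\int d\nu\,\nu F_1/(\nu^2+Q_4^2)$. The averages
\begin{equation}
\left\langle\frac{1-4\cos^2\chi}{\nu^2+Q_4^2}\right\rangle=\frac{\rho}{\nu\omega}\ ,\qquad\left\langle\frac{\sin^2\chi}{\nu^2+Q_4^2}\right\rangle=\frac{3+\rho}{4\nu\omega}
\end{equation}
then reproduce Eq.~\eqref{eq:Sdisp} for $n=1$. As a further test, take $U_1=-Q_4^2\tilde G$ and $U_2=Q^2\tilde G$, where $\tilde G$ is the transform of a smooth, rapidly decaying function $G(x^2)$. Equations~\eqref{eq:S1} and \eqref{eq:S1mom} both give $(8\pi\alpha/3)\int_0^\infty dw\,G(w)$.

The weights in Eq.~\eqref{eq:Seucl} grow at most as a power, while $\hat H$ decays exponentially. The integral can therefore be cut off at a fixed fraction of the box size with an exponentially small error. Inside that region, the finite-volume corrections to $H$ are also exponentially small~\cite{FJ}, and $H_B$ can be built in infinite volume from the form factors at the same quark masses. So the $S_n$ have no power-law volume dependence, and no $N\pi$ state has to be removed to make them converge. The $N\pi$ tail and the cancellation against $H_B$ still affect the precision on a given ensemble, which only a simulation can assess.

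\section{Vector box: Born contribution}

The elastic intermediate state has long been studied as a loop diagram~\cite{ZKY,TBM}. The dispersive number in Eq.~\eqref{eq:status} was formed in Ref.~\cite{Zhang} by adding a Born term to the inelastic result $1.07(18)\times10^{-3}$ of Ref.~\cite{GSZ}. It therefore implies $\Box_B^V=1.87\times10^{-3}$. We find a smaller value.

The elastic structure functions are $F_1=\frac12G_M^pG_M^Z\,\delta(1-x_B)$ and $F_2=(G_E^pG_E^Z+\tau G_M^pG_M^Z)\,\delta(1-x_B)/(1+\tau)$. Here $x_B=Q^2/(2M\nu)$, $\tau=Q^2/(4M^2)$, and $G^Z=Q_WG^p-G^n$ if strangeness is neglected. On the elastic line, with $\eta=\ln(\omega/E)$,
\begin{equation}
\rho=\frac{M}{M+2\omega}\ ,\qquad\tau=\frac{\rho\,\omega^2}{M^2}\ ,\qquad1+\tau=\frac{(1+\rho)^2}{4\rho}\ ,\qquad\frac{dQ^2}{Q^2}=(1+\rho)\,d\eta\ .
\end{equation}
Equation~\eqref{eq:DR} reduces to
\begin{equation}
\Box_B^V=\frac\alpha\pi\int_{-\infty}^\infty d\eta\,\Big[w_T\,\tau G_M^pG_M^Z+w_L\,G_E^pG_E^Z\Big]\ ,\label{eq:Born}
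\end{equation}
\begin{equation}
w_L=\frac{4\rho\,(b+\rho c)}{(1+\rho)\,y}\ ,\qquad w_T=w_L+\frac{4\rho(1+\rho)\,a}{y}\ .
\end{equation}
For $E\to0$ the integral tends to $\pi^2Q_W$, which is the known limit $\Box^V(0)=\pi\alpha Q_W$. Ref.~\cite{Zhang} lists this limit as $1.041\times10^{-3}$ for both methods, so we take $Q_W=0.0454$ for the comparison.

We use $M=0.9383$~GeV and the form factors of Ref.~\cite{Kelly}:
\begin{align}
G_E^p&=\frac{1-0.24\tau}{1+10.98\tau+12.82\tau^2+21.97\tau^3}\ ,&G_M^p&=\frac{2.793\,(1+0.12\tau)}{1+10.97\tau+18.86\tau^2+6.55\tau^3}\ ,\nonumber\\
G_E^n&=\frac{1.70\,\tau}{(1+3.30\tau)(1+4.96\tau)^2}\ ,&G_M^n&=\frac{-1.913\,(1+2.33\tau)}{1+14.72\tau+24.20\tau^2+84.1\tau^3}\ .
\end{align}
Table~\ref{tab:Born} gives the integrand at the nodes of the midpoint rule with step $h=1/2$.

\begin{table}[t]
\centering
\begin{tabular}{rcccr}
\hline
$\eta$ & $w_T$ & $\tau G_M^pG_M^Z$ & $w_L$ & $G_E^pG_E^Z$\\
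\hline
$-2.75$ & 0.021 & 0.0006 & 0.515 & $0.0451$\\
$-2.25$ & 0.051 & 0.0017 & 0.843 & $0.0446$\\
$-1.75$ & 0.126 & 0.0044 & 1.366 & $0.0433$\\
$-1.25$ & 0.321 & 0.0111 & 2.155 & $0.0401$\\
$-0.75$ & 0.891 & 0.0266 & 3.200 & $0.0326$\\
$-0.25$ & 3.148 & 0.0563 & 3.985 & $0.0179$\\
$0.25$ & 3.921 & 0.0953 & 1.844 & $-0.0024$\\
$0.75$ & 1.559 & 0.1154 & 0.876 & $-0.0157$\\
$1.25$ & 0.700 & 0.0924 & 0.426 & $-0.0130$\\
$1.75$ & 0.309 & 0.0470 & 0.200 & $-0.0049$\\
$2.25$ & 0.131 & 0.0155 & 0.089 & $-0.0010$\\
\hline
\end{tabular}
\caption{\label{tab:Born}Weights and form factor products in Eq.~\eqref{eq:Born} at $E=155$~MeV.}
\end{table}

The magnetic sum, including the factor $h$, is $0.420$. The electric sum is $0.196$, of which $0.018$ comes from the nodes with $\eta<-3$, where $w_L\simeq8e^\eta$. The integrand also has a singularity $-A\ln|\eta|$, with $A=2\rho(1+\rho)\tau G_M^pG_M^Z|_{\eta=0}=0.200$. By Stirling's formula, such a singularity requires adding $Ah\ln2=0.069$ to the midpoint sum. The remaining quadrature error is $\mathcal O(h^3)$. As a test, the same rule applied to the $E\to0$ integral gives $9.85$, against the exact $\pi^2=9.87$. We obtain
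\begin{equation}
\Box_B^V(155\ \text{MeV})=\frac\alpha\pi\,(0.420+0.196+0.069)=1.59(5)\times10^{-3}\ .\label{eq:Bornnum}
\end{equation}
The uncertainty is an estimate. It allows $3\%$ on the magnetic term and $10\%$ on $G_E^n$, and is rounded up for the strange form factors.

Since $Q_W$ is small, $G_E^n$ changes the sign of $G_E^Z$ near the peak of the weight. It contributes $-0.21\times10^{-3}$ to Eq.~\eqref{eq:Bornnum}, so omitting it would account for most of the difference from $1.87\times10^{-3}$. We do not know whether this is the actual cause. For other values of the coupling, the same sums give $\Box_B^V=0.85\times10^{-3}+0.0163\,Q_W$.

Adding the inelastic result of Ref.~\cite{GSZ}, the dispersive value changes as follows:
\begin{equation}
\Box^V(155\ \text{MeV}):\quad2.94(18)\times10^{-3}\ \longrightarrow\ 2.66(19)\times10^{-3}\ .\label{eq:new}
\end{equation}
The shift exceeds the quoted uncertainty, and it reduces the tension in Eq.~\eqref{eq:status} from $3.1\sigma$ to $2.3\sigma$. Ref.~\cite{Zhang} also gives systematic errors of $(0.09,0.26,0.11)\times10^{-3}$ for the total box. If these are assigned to its vector part, the tension falls from $2.4\sigma$ to $1.7\sigma$.

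There is a limit to how much of the rest can be due to the modeling of multi-hadron states, because $\sigma_L$ and $\sigma_T$ enter Eq.~\eqref{eq:sigmarep} with positive weights at \emph{every} energy. These weights are proportional to $b+\rho c$ and $(1+\rho)^2a+b+\rho c$. For $y<1$ their positivity follows from Eq.~\eqref{eq:abc}. For $y>1$, the first is linear in $\rho$, with end-point values $b>2\ln2$ and $2+(y-1/y)L>0$. The second is then positive if $a\ge0$. If $a<0$, it is concave in $\rho$, with end-point values $a+b>2\ln2-1$ and $(y+1/y)L-2>0$.

The $N\pi$ states, which are fixed by pion production data, contribute $0.60(2)\times10^{-3}$~\cite{GSZ}. Any model with non-negative interference cross sections for the remaining states therefore gives
\begin{equation}
\Box^V(155\ \text{MeV})\ge2.19(5)\times10^{-3}\ .
\end{equation}
The two lattice ensembles, at $2.63(9)\times10^{-3}$ and $2.28(13)\times10^{-3}$, lie above this value. The extrapolated central value lies about one standard deviation below it.

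\section{Axial box}\label{sec:axial}

The axial box at $E=0$ is already a Euclidean quantity~\cite{Erler,Zhang}, and the residue term affects only its energy dependence. Define $U_3=2\int_\text{inel}d\nu'F_3/(\nu'^2-\nu^2)$ and $v_e=1-4s_w^2$. The inelastic loop integral is~\cite{Zhang}
\begin{equation}
\hat\Box^A(E)=\frac{8\pi i\alpha v_e}{ME}\int\frac{d^4q}{(2\pi)^4}\frac{q_\beta\,(Eq^\beta-\ell\cdot q\,p^\beta/M)\,U_3}{(q^2+i0)(q^2-2\ell\cdot q+i0)}\ .
\end{equation}
We have dropped the $Z$ propagator, which is allowed in the difference $\hat\Box^A(E)-\hat\Box^A(0)$.

The vector in parentheses is orthogonal to $\ell$, so after Eq.~\eqref{eq:Feyn} the factor $q_\beta$ may be replaced by $k_\beta$. This factor differentiates the logarithm in Eq.~\eqref{eq:FT}. The remaining momentum differentiates $\Phi(x)=\int d^4Q\,e^{iQ\cdot x}U_3/(2\pi)^4$, which is even in $x$. The same rotation as before gives, for $E<m_\pi$,
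\begin{equation}
\hat\Box^A(E)-\hat\Box^A(0)=-\frac{\alpha v_e}{\pi M}\int\frac{d^4x}{x^2}\left(\frac{\sinh z}{z}-1\right)(\vec x+it_E\,\hat{\vec s})\cdot\nabla\Phi(x)\ .
\end{equation}
The antisymmetric spatial components of the Born-subtracted four-point function are proportional to $\epsilon_{ijk}\partial_k\Phi$. The Taylor coefficients of the axial box are therefore Euclidean moments as well.

\section{Conclusions}

The residue term in the lattice treatment of the $\gamma Z$-box can be avoided. The Born term is a one-dimensional integral over form factors, and the inelastic vector box is determined at all energies by the Euclidean moments in Eq.~\eqref{eq:Seucl}. Given the cross section bound \eqref{eq:sigmabar}, two moments suffice at the P2 energy to within $5.4\times10^{-5}$. They use the same four-point functions as the existing calculation and remain to be evaluated.

With measured form factors in the Born term, the dispersive value of the vector box at $155$~MeV is $2.66(19)\times10^{-3}$. This reduces the discrepancy with lattice QCD but does not remove it. Comparing Eqs.~\eqref{eq:Sdisp} and \eqref{eq:S1} would test the remainder without any analytic continuation. All of these results refer to the forward limit, and the finite scattering angle of P2~\cite{GZ} requires a separate correction.

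\end{document}
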